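\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hybrid Exponential Sums of Polynomial Length]
{The Gaussian Law for Hybrid Exponential Sums of Polynomial Length over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
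Let $K$ be a nontrivial multiplicative character of $\F_q$, or a hybrid exponential function coming from a curve. The central limit theorems of Davenport--Erd\H{o}s type for
\[
S_n=\sum_{h\in\CA}K(n+h),\qquad n\in\F_q,
\]
require $\abs{\CA}=q^{o(1)}$. We prove the Gaussian law for $\abs{\CA}=o(q^{1/8})$, and in many cases for $\abs{\CA}=o(q^{1/4})$, whenever $\CA$ has many independent partial periods. This covers the integers with missing digits, boxes and progressions of growing dimension, sifted intervals, and intervals with Thue--Morse signs. In the cases with exponent $1/4$, almost all characters obey the law in the whole range $\abs{\CA}=o(q)$. The main tool is a rigidity theorem: a symmetric random field on the infinite discrete cube is Gaussian as soon as its first eight moments are those of a Gaussian field with geometrically decaying covariance.
\end{abstract}

\maketitle

\section{Introduction}

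Gaussian laws in number theory are usually proved by computing every moment. Each moment brings an error term, and the need to control all of them confines the result to a narrow range. In this paper we show that for a large class of incomplete exponential sums, eight moments, and often four, already force the Gaussian law. This carries the law into ranges where the higher moments are out of reach, and to examples where they diverge.

Davenport and Erd\H{o}s \cite{DaEr52} considered
\begin{equation}\label{chsum}
H^{-1/2}\sum_{n<x\leq n+H}\chi(x)
\end{equation}
for the Legendre symbol $\chi$ modulo $p$, with $n$ running over the residues. They showed that its limiting distribution is Gaussian when $H\to\infty$ and $H=p^{o(1)}$. Mak and Zaharescu \cite{MaZa11} studied the analogous hybrid sums on curves, and Lamzouri \cite{Lam13} obtained the two-dimensional law for complex characters. Perret-Gentil \cite{PG17} treated sums of trace functions over translates of general subsets of $\F_q$. All of these works need the number of terms to be $q^{o(1)}$, because Weil's bound leaves an error $H^{k/2}q^{-1/2}$ in the $k$-th moment.

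Lamzouri conjectured that the law persists for much longer sums. Harper \cite{Har22} showed that it can fail for $H=p/\log^Ap$, and that it holds for almost all characters when $p^{1-o(1)}\leq H=o(p)$. He asked what happens between $p^{o(1)}$ and $p^{1-o(1)}$, where the method of moments breaks down even for almost all characters. In that range only finitely many moments are available. For a general stationary sequence no finite number of moments suffices, by a construction of Bradley and Pruss \cite{BrPr09}.

We prove the Gaussian law in this intermediate range when the set of summation overlaps many of its translates in independent ways. To our knowledge these are the first central limit theorems for a fixed character summed over the translates of an explicit set of size $q^{\delta}$. A plain interval does not have the required property, and the question for \eqref{chsum} with a prime modulus remains open. We do settle it for a family of imprimitive characters (Corollary \ref{corint}).

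The argument is related to several earlier ones. When the overlap tends to $1$, a sum and its translate form an exchangeable pair with small steps. Stein's method then deduces normality from a fourth moment, as in the work of Meckes \cite{Mec09} on eigenfunctions. Here the overlap is fixed and may be small, and we use an induction on the order of conditional moments instead. Our proof that the limit has finite moments adapts a tail argument from the theory of characterizations by conditional variances, for which see Bryc \cite{Bry95}. The idea that the covariance of a stationary process can force it to be Gaussian goes back to Foia\c{s} and Str\u{a}til\u{a} \cite{FoSt68}.

\section{Statements of Main Results}

Let $q$ tend to infinity through a sequence of prime powers, and let $p$ be the characteristic of $\F_q$. Characters, curves and weights may all depend on $q$.

A \textit{weight} is a function $w:\F_q\to\mathbb{R}$ with $\sum_hw(h)^2=1$. We define its \textit{size} and its \textit{autocorrelation} by
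\[
N(w)=\Big(\sum_h\abs{w(h)}\Big)^2,\qquad c(t)=\sum_hw(h)w(h+t).
\]
If $w$ is the normalized indicator function of a set $\CA$, then $N(w)=\abs{\CA}$ and $c(t)=\abs{\CA\cap(\CA+t)}/\abs{\CA}$. Fix a real number $\rho$ with $0<\abs{\rho}<1$. We say that $w$ is of \textit{type $\rho$} if there are $\tau_1,\ldots,\tau_d\in\F_q$, with $d\to\infty$ however slowly, such that uniformly for $i\neq j$,
\begin{equation}\label{type}
c(\tau_i)=\rho+o(1),\qquad c(\tau_i-\tau_j)=\rho^2+o(1).
\end{equation}
These $\tau_i$ are the independent partial periods.

Let $X$ be an absolutely irreducible affine curve $P(x,y)=0$ over $\F_q$, with $\deg_yP\geq1$. Let $f$ and $g\neq0$ be rational functions on $X$. Let $\chi$ be a multiplicative character of order $a\geq1$, and $\psi$ a nontrivial additive character. Put
\begin{equation}\label{def:K}
K(x)=\sum_{\substack{y\in\F_q\\P(x,y)=0}}\chi(g(x,y))\psi(f(x,y)),
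\end{equation}
omitting the zeros of $g$ and the points where $f$ or $g$ is undefined. We call $K$ \textit{admissible} in two cases. In the first, $K=\chi$ is a nontrivial character and $q$ is arbitrary. In the second, the degrees of $P,f,g$ are bounded, $p$ is sufficiently large in terms of the bound, and the following hold over $\overline{\F}_q$.
\begin{enumerate}
\item At some place of $X$ where $x$ is finite, either $f$ has a pole or the order of $g$ is not divisible by $a$.
\item Let $e\in\F_q$, choose a sign $\pm$, and let $Y$ be a component of the curve $P(x,y)=P(x+e,y')=0$ on which $g(x,y)g(x+e,y')^{\pm1}$ is an $a$-th power. Then on $Y$ the function $f(x,y)\pm f(x+e,y')$ is not a polynomial in $x$ of degree exactly one.
\end{enumerate}
Condition (2) is automatic if $f$ has no pole above $x=\infty$, and in particular if $f=0$.

For a fixed angle $\theta$ we study the sums
\begin{equation}\label{def:Sn}
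S_n=\sum_{h\in\F_q}w(h)K(n+h),\qquad u_n=\re(e^{-i\theta}S_n),
\end{equation}
with $n$ uniformly distributed in $\F_q$.

\begin{theorem}\label{mainthm}
Let $K$ be admissible and let $w$ be of type $\rho$. Suppose that either
\begin{enumerate}
\item[(a)] $N(w)=o(q^{1/8})$, or
\item[(b)] $\rho^2>\frac12$ and $N(w)=o(q^{1/4})$.
\end{enumerate}
Then $q^{-1}\sum_nu_n^2$ is bounded. If it tends to $v$, then the distribution of $u_n$ tends to the Gaussian distribution with mean $0$ and variance $v$.

In case \textup{(b)} the same is true of $K(x)=\psi(f(x))$, where $f$ is a polynomial of bounded degree at least $3$ and $p$ is sufficiently large.
\end{theorem}

For $K=\chi$ the proof gives $v=\frac12$ for every $\theta$ if $\chi$ is not real. Thus $S_n$ tends to the standard complex Gaussian distribution, with density $\pi^{-1}e^{-\abs{z}^2}$. If $\chi$ is quadratic, $S_n$ tends to the standard real Gaussian distribution. In either case we will say that $S_n$ is \textit{asymptotically Gaussian}. For most characters the restriction on the size can be removed.

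\begin{theorem}\label{thmalmostall}
Let $w$ be of type $\rho$ with $\rho^2>\frac12$, and suppose that $N(w)=o(q)$. There is a set of $(1-o(1))q$ multiplicative characters of $\F_q$ such that $S_n$ is asymptotically Gaussian for any choice of $K=\chi$ from this set.
\end{theorem}

We record some consequences for characters. The weights which occur in them may be used with any admissible $K$.

\begin{cor}\label{maincor}
In the following cases, the sum $\abs{\CA}^{-1/2}\sum_{h\in\CA}\chi(n+h)$ is asymptotically Gaussian for every nontrivial $\chi$, provided that $\abs{\CA}=o(q^{1/8})$.
\begin{enumerate}
\item We have $q=p$, $H\leq p$ and $H\to\infty$, and $\CA$ consists of the integers in $[1,H]$ whose digits in base $b$ lie in $\CD$. Here $b$ and $\CD$ are fixed, with $2\leq\abs{\CD}<b$.
\item We have $\CA=\{h_1\omega_1+\cdots+h_l\omega_l:0\leq h_i<H_i\}$, where $l\to\infty$, the $H_i\geq2$ are integers, and the elements $\sum h_i\omega_i\in\F_q$ with $0\leq h_i<5H_i/4$ are distinct.
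\end{enumerate}
Suppose further that $\abs{\CD}=b-1\geq7$ in \textup{(1)}, or that all $H_i\geq4$ in \textup{(2)}. Then the conclusion holds for every nontrivial $\chi$ when $\abs{\CA}=o(q^{1/4})$, and for almost all $\chi$ when $\abs{\CA}=o(q)$.

Finally, let $s_2(h)$ be the sum of the binary digits of $h$. If $H\to\infty$ and $H=o(p^{1/8})$, then
\[
H^{-1/2}\sum_{1\leq h\leq H}(-1)^{s_2(h)}\chi(n+h)
\]
is asymptotically Gaussian for every nontrivial $\chi$ modulo $p$.
\end{cor}

Case (2) includes the boxes in $\F_{p^l}$ with sides between $2$ and $4p/5$, with respect to any basis, as $l\to\infty$.

\begin{cor}\label{corint}
Suppose that $H\leq p$, $m=o(H)$ and $\varphi(m)/m\to0$. For a character $\chi$ modulo $p$, let $\chi^*$ be the character it induces modulo $mp$. As $n$ runs over the residues modulo $mp$, the sum
\[
\Big(\frac{\varphi(m)}{m}H\Big)^{-1/2}\sum_{n<x\leq n+H}\chi^*(x)
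\]
is asymptotically Gaussian for almost all $\chi$. If $H=O(p^{1/4})$, this holds for every nontrivial $\chi$.
\end{cor}

All of these results come from one theorem in probability. Let $\Omega$ be the set of sequences $s=(s_1,s_2,\ldots)$ of zeros and ones with finitely many ones, and let $\abs{s-t}$ be the Hamming distance. A family $Z=(Z_s)_{s\in\Omega}$ of real random variables is \textit{symmetric} if its law is unchanged when we flip one coordinate of $s$ or transpose two coordinates.

\begin{theorem}\label{thmrigid}
Let $0<\abs{\rho}<1$ and $v\geq0$. Let $G$ be the centered Gaussian family with $\E\,G_sG_t=v\rho^{\abs{s-t}}$. Put $r=4$ if $\rho^2>\frac12$, and $r=8$ otherwise. Suppose that $Z$ is symmetric, and that for some constant $C$,
\begin{equation}\label{dom}
\E\,F(Z)^2\leq C\,\E\,F(G)^2
\end{equation}
for every real polynomial $F$ of degree at most $r/2$. Then $Z$ has the same law as $G$.
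\end{theorem}

We keep this meaning of $r$ for the rest of the paper. The next two examples illustrate the hypotheses.

\begin{example}
No condition $N(w)\leq q^{\delta}$ is enough by itself. Let $q=p^l$ with $l\geq2$ fixed, $K=\chi$ and $\CA=\F_p$. Katz \cite{Kat89} proved that $\abs{S_n}\leq l-1$ whenever $n$ generates $\F_q$, so there is no Gaussian limit.
\end{example}

\begin{example}
Theorem \ref{mainthm} cannot be proved by convergence of all moments. Let $K(x)=e^{2\pi ix^3/p}$, $H=o(p^{1/6})$ and $\CA\subseteq[1,H]$. Up to a factor $1+o(1)$, the mean of $\abs{S_n}^6$ is $\abs{\CA}^{-3}$ times the number of solutions in $\CA$ of
\[
h_1^j+h_2^j+h_3^j=h_4^j+h_5^j+h_6^j\qquad(j=1,2).
\]
For an arithmetic progression of length $L$ this number has order $L^3\log L$ (see \cite{BlBr10}). So the sixth moment diverges for $\CA=[1,H]$, and such phases must be excluded from the moment formulas of \cite{MaZa11}. It also diverges for $\CA=\{h\leq H:(h,m)=1\}$ if $m$ grows slowly enough. Yet Theorem \ref{mainthm}(b) applies to this set once $\varphi(m)/m\to0$, as we check in Section \ref{seccor}.
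\end{example}

\section{Some preliminaries}

We first draw two consequences from \eqref{type}. Let $t_1,t_2,\ldots$ be independent random elements of $\F_q$, each equal to $\pm\tau_j$ with the sign and the index $j$ chosen uniformly.

\begin{lemma}\label{lem:w}
Let $w$ be of type $\rho$. Then $\norm{w}_\infty\to0$. Moreover, if $\varepsilon_1,\varepsilon_2,\ldots\in\{0,\pm1\}$ are fixed and exactly $k$ of them are nonzero, then uniformly for $e\in\F_q$,
\[
\E\,\Big|c\Big(e+\sum_i\varepsilon_it_i\Big)-\rho^kc(e)\Big|\to0.
\]
\end{lemma}

\begin{proof}
Put $b_j(h)=w(h+\tau_j)-\rho w(h)$. These vectors have norm at most $2$, and by \eqref{type} their mutual inner products are $o(1)$. Their Gram matrix therefore has norm $o(d)$, so that
\[
\frac1d\sum_{j=1}^d\ip{b_j}{z}^2=o(1)
\]
uniformly over unit vectors $z$. Since $c$ is even, the same holds with $-\tau_j$ in place of $\tau_j$. The choice $z(h)=w(h-e)$ gives the second assertion for $k=1$. As this is uniform in $e$, the general case follows by conditioning and induction.

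Next let $z$ be the indicator function of a point $h$. For large $q$ the $\tau_j$ are distinct, because $c(0)=1\neq\rho^2$. Hence the mean of $w(h+\tau_j)^2$ over $j$ is at most $1/d$, and it follows that $\rho w(h)=o(1)$.
\end{proof}

The arithmetic input is the estimate of Weil and Perel'muter \cite{Per69}. Let $Y$ be an absolutely irreducible curve over $\F_q$, and let $\tilde f$ and $\tilde g\neq0$ be functions on it. Assume that all degrees are bounded and that $p$ is sufficiently large. Call $Y$ \textit{trivial} if $\tilde f$ is constant and $\tilde g$ is an $a$-th power in $\overline{\F}_q(Y)$. If $Y$ is not trivial, then
\begin{equation}\label{weil}
\sum_{Q\in Y(\F_q)}\chi(\tilde g(Q))\psi(\tilde f(Q))=O(\sqrt q).
\end{equation}
If $Y$ is trivial, then the summand is a constant $\kappa$ and the sum is $\kappa q+O(\sqrt q)$. When $Y$ is a line and $\tilde f=0$, no condition on $p$ is needed.

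Write $K_\theta=\re(e^{-i\theta}K)$, and let $\E_n$ denote the mean over $n\in\F_q$.

\begin{lemma}\label{lem:K}
Let $K$ be admissible. There is a set $\CE=-\CE\subseteq\F_q$ of bounded size, containing $0$, with the following properties.
\begin{enumerate}
\item[(i)] If $k\leq8$ and $h_1-h_j\notin\CE$ for $2\leq j\leq k$, then
\[
\E_n\,K_\theta(n+h_1)\cdots K_\theta(n+h_k)=O(q^{-1/2}).
\]
\item[(ii)] Let $e\in\CE$ and $B_e(n)=K_\theta(n)K_\theta(n+e)$. For all but $O(1)$ values of $h$, the covariance of $B_e(n)$ and $B_e(n+h)$ is $O(q^{-1/2})$.
\end{enumerate}
For the polynomial phases in Theorem \ref{mainthm}, the same holds with $k\leq4$.
\end{lemma}

\begin{proof}
For $K=\chi$ we take $\CE=\{0\}$. Then (i) follows from \eqref{weil}, and (ii) follows from the identity $2K_\theta^2=\abs{\chi}^2+\re(e^{-2i\theta}\chi^2)$.

For a polynomial phase we also take $\CE=\{0\}$. If $\sum_j\varepsilon_jf(x+h_j)$ is constant, with $\varepsilon_j=\pm1$, then Taylor's formula gives $\sum_j\varepsilon_jh_j^l=0$ for $l=0,1,2$. For $k\leq4$ this forces the $h_j$ with the two signs to form the same multiset, which proves (i). Property (ii) holds because $f(x)\pm f(x+h)$ is not constant for $h\neq0$.

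Now let $K$ be given by \eqref{def:K}. Let $\Sigma\subseteq\overline{\F}_q$ be the set of finite values of $x$ at the places of $X$ where $x$ is ramified, $f$ has a pole, or $g$ has a zero or a pole. Put $\CE=(\Sigma-\Sigma)\cap\F_q$. On expanding the real parts in (i), we obtain sums as in \eqref{weil} over the curve $P(x+h_j,y_j)=0$ $(1\leq j\leq k)$, with
\[
\tilde f=\sum_j\varepsilon_jf(x+h_j,y_j),\qquad\tilde g=\prod_jg(x+h_j,y_j)^{\varepsilon_j}.
\]
This curve has $O(1)$ components, and those which are not absolutely irreducible have $O(1)$ rational points. Let $Q_0$ be the place in condition (1). Each component has a place lying over $Q_0$ in the first factor, and there $x+h_j\notin\Sigma$ for $j\geq2$. This place is therefore unramified over $Q_0$, and the other factors contribute no pole to $\tilde f$ and no zero or pole to $\tilde g$. So no component is trivial, and (i) follows.

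For (ii), note that apart from $O(1)$ values of $n$, the function $B_e(n)$ is a bounded linear combination of sums
\[
\sum_{Q\in Y(\F_q),\ x(Q)=n}\chi(\tilde g(Q))\psi(\tilde f(Q)).
\]
Here $Y$ is an absolutely irreducible component of the above curve with $k=2$ and shifts $0,e$. Consider two such triples $(Y,\tilde f,\tilde g)$ and $(Y',\tilde f',\tilde g')$, the second with $x$ replaced by $x+h$. Let $L$ and $L'$ be the Galois closures over $\overline{\F}_q(x)$ of $\overline{\F}_q(Y)(\tilde g^{1/a})$ and $\overline{\F}_q(Y')(\tilde g'^{1/a})$. Their degrees are prime to $p$. For all but $O(1)$ values of $h$, the set $\Sigma\cup(\Sigma-e)$ is disjoint from its translate by $-h$. Then $L\cap L'$ is a tame cover unramified over the affine line, so it equals $\overline{\F}_q(x)$. Thus $L$ and $L'$ are linearly disjoint, and the fiber product $Y''$ of $Y$ and $Y'$ is absolutely irreducible.

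Suppose that $Y''$ is trivial for $\tilde f+\tilde f'$ and $\tilde g\tilde g'$. By linear disjointness, $\tilde g$ and $\tilde g'$ are $a$-th powers on $Y$ and $Y'$, and $\tilde f,\tilde f'$ lie in $\overline{\F}_q(x)$. These two functions have no finite pole in common, so they are polynomials. By condition (2) they are constant or have degree at least $2$. In the second case their sum is constant for at most one $h$. Hence, with $O(1)$ exceptions for $h$, the curve $Y''$ is trivial exactly when both $Y$ and $Y'$ are. When this happens the three constants are $\kappa$, $\kappa'$ and $\kappa\kappa'$. In every case the main terms cancel in the covariance.
\end{proof}

\section{Computation of the first $r$ moments}

For $b:\F_q\to\mathbb{R}$ we put
\[
W_b(n)=\sum_hb(h)K_\theta(n+h),\qquad V(b)=\sum_{e\in\CE}\big(\E_nB_e(n)\big)\sum_hb(h)b(h+e).
\]
Let $\mu_k$ be the number of ways to split $k$ objects into pairs, which is the $k$-th moment of the standard Gaussian distribution.

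\begin{lemma}\label{lem:mom}
Let $K$ be as in Theorem \ref{mainthm}. Suppose that $\norm{b}_2=O(1)$, $\norm{b}_\infty=o(1)$ and $\norm{b}_1^r=o(\sqrt q)$. Then for $1\leq k\leq r$,
\[
\E_nW_b(n)^k=\begin{cases}\mu_kV(b)^{k/2}+o(1),&k\text{ even},\\ o(1),&k\text{ odd}.\end{cases}
\]
The error depends on $b$ only through the three assumed bounds.
\end{lemma}

\begin{proof}
Expand the power as a sum over $(h_1,\ldots,h_k)$. Join the indices $i$ and $j$ if $h_i-h_j\in\CE$, and call the connected components \textit{clusters}. By Lemma \ref{lem:K}(i), the tuples with a cluster of size one contribute $O(\norm{b}_1^kq^{-1/2})=o(1)$.

A cluster of size $l\geq2$ has $O(1)$ possible patterns of differences. By H\"older's inequality its total weight is $O(\norm{b}_l^l)=O(\norm{b}_\infty^{l-2})$. So among the remaining tuples, those with a cluster of size at least three contribute $o(1)$. This settles the case of odd $k$.

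For even $k$ we are left with the $\mu_k$ pairings. In each one we may drop the requirement that different pairs are not joined, since this only adds tuples of the kind just discarded. Therefore
\[
\E_nW_b(n)^k=\mu_k\,\E_nR(n)^{k/2}+o(1),\qquad R(n)=\sum_{e\in\CE}\sum_hb(h)b(h+e)B_e(n+h).
\]
The function $R$ is bounded and has mean $V(b)$. By Lemma \ref{lem:K}(ii) its variance is $O(\norm{b}_\infty^2+q^{-1/2})$, and the lemma follows.
\end{proof}

\section{The proof of Theorem \ref{thmrigid}}

The case $v=0$ is clear, so we assume $v=1$. Put $\sigma=\sqrt{1-\rho^2}$. We regard the $Z_s$ as the coordinate functions on $\mathbb{R}^\Omega$. Unless we say otherwise, $\E$ and $L^2$ refer to the law of $Z$.

A \textit{linear form} is a finite real linear combination of the $Z_s$. We give the linear forms the inner product defined by the covariance of $G$, namely $\ip{Z_s}{Z_t}=\rho^{\abs{s-t}}$, and write $\abs{\xi}_G$ for the norm. Let $\wick{\xi_1\cdots\xi_k}$ be the Wick product for this inner product (see \cite[Chapter 3]{Jan97}). It is the symmetric multilinear expression determined by
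\[
\wick{\xi^k}=\mathrm{He}_k(\xi)\qquad\text{for }\abs{\xi}_G=1,
\]
where $\mathrm{He}_k$ is the monic Hermite polynomial. It is an explicit polynomial in the coordinates, so we may evaluate it at $Z$. If every $\xi_i$ is orthogonal to every $\eta_j$, then
\begin{equation}\label{factor}
\wick{\xi_1\cdots\xi_k\,\eta_1\cdots\eta_l}=\wick{\xi_1\cdots\xi_k}\ \wick{\eta_1\cdots\eta_l}.
\end{equation}

Let $T_i$ be the operator on functions induced by flipping the $i$-th coordinate of $s$. The $T_i$ are commuting involutions. They preserve the law of $Z$ and the inner product, and they commute with Wick products. Put $D_i=T_i-\rho$.

We say that $i$ is \textit{free} for a function if the function depends on finitely many $Z_s$, all with $s_i=0$. If $i$ is free for the linear forms $\xi$ and $\eta$, then
\begin{equation}\label{orth}
\ip{D_i\xi}{\eta}=0,\qquad\ip{D_i\xi}{D_i\eta}=\sigma^2\ip{\xi}{\eta}.
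\end{equation}
We will prove the following statement for every $k\geq1$.

\medskip
\noindent$(A_k)$\quad\textit{If $i$ is free for the linear forms $\xi_1,\ldots,\xi_k$ and for $F\in L^2$, then}
\[
\E\big[F\ \wick{D_i\xi_1\cdots D_i\xi_k}\big]=0.
\]

\subsection{The first cases, and finiteness of moments}

\begin{lemma}\label{lem:start}
The statement $(A_k)$ holds for $1\leq k\leq r/2$.
\end{lemma}

\begin{proof}
Put $Y_j=\wick{D_j\xi_1\cdots D_j\xi_k}$. By invariance under transpositions, $\E[FY_j]$ is the same for all free $j$. So we may replace $Y_i$ by the average of $Y_j$ over $J$ free indices. Under the law of $G$ these $Y_j$ are centered, and they are independent by \eqref{orth}. Their average thus has second moment $O(1/J)$ under that law, and by \eqref{dom} also under the law of $Z$. Let $J\to\infty$.
\end{proof}

\begin{lemma}\label{lem:tail}
For each $k$, the moment $\E\abs{\xi}^k$ is bounded uniformly over linear forms with $\abs{\xi}_G=1$.
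\end{lemma}

\begin{proof}
Let $i$ be free for $\xi$, and put $\eta=T_i\xi$. By $(A_2)$, and because $T_i$ exchanges $\xi$ and $\eta$,
\begin{equation}\label{condvar}
\E\big[(\eta-\rho\xi)^2\mid\xi\big]=\sigma^2,\qquad\E\big[(\xi-\rho\eta)^2\mid\eta\big]=\sigma^2.
\end{equation}
Let $\Pi(R)$ be the probability that $\abs{\xi}>R$. By the first identity and Chebyshev's inequality, the event
\[
\abs{\xi}>R,\qquad\abs{\eta-\rho\xi}\leq2
\]
has probability at least $\frac34\Pi(R)$. Now $\xi-\rho\eta=\sigma^2\xi-\rho(\eta-\rho\xi)$. So if $R$ is large in terms of $\rho$, then on this event
\[
\abs{\eta}>\abs{\rho}R/2,\qquad\abs{\xi-\rho\eta}\geq\sigma^2R/2.
\]
The second identity in \eqref{condvar} therefore gives
\[
\tfrac34\,\Pi(R)\leq\frac{4}{\sigma^2R^2}\,\Pi\big(\abs{\rho}R/2\big).
\]
Iterating $k$ times, we obtain $\Pi(R)=O_{k,\rho}(R^{-2k})$.
\end{proof}

In particular every polynomial lies in $L^2$.

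\subsection{The induction}

\begin{lemma}\label{lem:ind}
Let $m>r/2$. If $(A_k)$ holds for $1\leq k<m$, then $(A_m)$ holds.
\end{lemma}

\begin{proof}
Let $\xi_1,\ldots,\xi_m$ be linear forms. As $j$ runs over the free indices, the functions $Y_j=\wick{D_j\xi_1\cdots D_j\xi_m}$ have equal norms and equal mutual inner products in $L^2$. Hence
\[
Q(\xi_1,\ldots,\xi_m)=\lim_{J\to\infty}\frac1J\sum_{j\leq J}Y_j
\]
exists in $L^2$. The map $Q$ is symmetric and multilinear, and
\begin{equation}\label{equiv}
T_iQ(\xi_1,\ldots,\xi_m)=Q(T_i\xi_1,\ldots,T_i\xi_m).
\end{equation}
The expectation in $(A_m)$ equals $\E[F\,Q(\xi_1,\ldots,\xi_m)]$. We indicate repeated arguments by exponents. By polarization, it is enough to show that $Q(\xi^m)=0$ whenever $\abs{\xi}_G=1$.

Let $i$ be free for $\xi$, and put
\[
\zeta=D_i\xi,\qquad\eta=T_i\xi=\rho\xi+\zeta,\qquad Q_k=Q(\zeta^k,\xi^{m-k}).
\]
We claim that
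\begin{equation}\label{gram}
\E[Q_kQ_l]=0\qquad\text{if }1\leq k+l<m.
\end{equation}
Choose distinct indices $j,j'$ which are free for $\xi$ and $\zeta$. The four forms $D_j\zeta$, $D_j\xi$, $D_{j'}\zeta$, $D_{j'}\xi$ are mutually orthogonal by \eqref{orth}. Using the symmetry of $Z$ and then \eqref{factor}, we get
\begin{align*}
\E[Q_kQ_l]&=\E\big[\wick{(D_j\zeta)^k(D_j\xi)^{m-k}}\ \wick{(D_{j'}\zeta)^l(D_{j'}\xi)^{m-l}}\big]\\
&=\E\big[F\ \wick{(D_iD_j\xi)^k(D_iD_{j'}\xi)^l}\big],
\end{align*}
where $F=\wick{(D_j\xi)^{m-k}}\ \wick{(D_{j'}\xi)^{m-l}}$. The index $i$ is free for $F$, $D_j\xi$ and $D_{j'}\xi$, so \eqref{gram} follows from $(A_{k+l})$.

By multilinearity,
\begin{equation}\label{expand}
Q(\eta^k,\xi^{m-k})=\sum_{l=0}^k\binom kl\rho^{k-l}Q_l.
\end{equation}
Taking $k=l$ in \eqref{gram}, we see that $Q_l=0$ for $1\leq l<m/2$. So for $1\leq k<m/2$ the right side of \eqref{expand} is $\rho^kQ_0$. Applying $T_i$, which exchanges $\xi$ and $\eta$, we obtain from \eqref{equiv} that
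\[
Q(\eta^{m-k},\xi^k)=\rho^kT_iQ_0.
\]
Multiply by $Q_0$ and take expectations. Since $m-k<m$, \eqref{expand} and \eqref{gram} show that the left side gives $\rho^{m-k}\E Q_0^2$. We conclude that
\begin{equation}\label{key}
\E[Q_0\,T_iQ_0]=\rho^{m-2k}\,\E Q_0^2\qquad\text{for every }1\leq k<m/2.
\end{equation}
If $m\geq5$, we may take both $k=1$ and $k=2$. As $\rho^{m-2}\neq\rho^{m-4}$, it follows that $Q_0=0$.

There remain $m=3$ and $m=4$, which occur only when $\rho^2>\frac12$, that is, when $\sigma<\abs{\rho}$. Let $\Lambda$ be the supremum of $\norm{Q(\xi^m)}_{L^2}$ over $\abs{\xi}_G=1$. It is finite by Lemma \ref{lem:tail}. We have $T_iQ_0=Q(\eta^m)$, so \eqref{expand}, \eqref{gram} and the case $k=1$ of \eqref{key} give
\[
\E[Q_0Q_m]=(\rho^{m-2}-\rho^m)\,\E Q_0^2=\rho^{m-2}\sigma^2\,\E Q_0^2.
\]
On the other hand $\norm{Q_m}_{L^2}\leq\sigma^m\Lambda$, because $\abs{\zeta}_G=\sigma$. By the Cauchy--Schwarz inequality,
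\[
\norm{Q_0}_{L^2}\leq(\sigma/\abs{\rho})^{m-2}\Lambda.
\]
Taking the supremum over $\xi$, we find that $\Lambda=0$.
\end{proof}

We now know $(A_k)$ for all $k$. Let $\abs{\xi}_G=1$ and $m\geq1$, and let $i$ be free for $\xi$. By \eqref{factor},
\[
\E\,\wick{\xi^m}=\E\,\wick{(T_i\xi)^m}=\sum_{k=0}^m\binom mk\rho^{m-k}\,\E\big[\wick{\xi^{m-k}}\ \wick{(D_i\xi)^k}\big]=\rho^m\,\E\,\wick{\xi^m}.
\]
Thus $\E\,\mathrm{He}_m(\xi)=0$ for all $m\geq1$, and $\xi$ has the moments of a standard Gaussian variable. These determine its law. So every linear form has the same law under $Z$ as under $G$, which proves Theorem \ref{thmrigid}.

\section{The proof of Theorem \ref{mainthm}}\label{secmain}

Under either hypothesis we have $\norm{w}_1^r=o(\sqrt q)$. By Lemmas \ref{lem:w} and \ref{lem:mom}, $\E_nu_n^2=V(w)+o(1)$, and this is bounded. For $K=\chi$ we have $V(w)=\E_nK_\theta(n)^2$, which gives the variances stated in Section 2. Suppose from now on that $V(w)\to v$.

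Take $n$ uniform in $\F_q$ and independent of $t_1,t_2,\ldots$. For $s\in\Omega$ put
\begin{equation}\label{def:Z}
t(s)=\sum_is_it_i,\qquad Z^{(q)}_s=u_{n+t(s)}.
\end{equation}
This family is symmetric. Indeed, a transposition of coordinates permutes the $t_i$, and a flip of $s_i$ is effected by the measure preserving substitution $(n,t_i)\mapsto(n+t_i,-t_i)$.

A fixed linear form $\sum_s\lambda_sZ_s^{(q)}$ equals $W_b(n)$, where
\begin{equation}\label{def:b}
b(h)=\sum_s\lambda_sw(h-t(s)).
\end{equation}
The function $b$ satisfies the hypotheses of Lemma \ref{lem:mom}, uniformly in the $t_i$. Moreover
\[
V(b)=\sum_{s,s'}\lambda_s\lambda_{s'}\sum_{e\in\CE}\big(\E_nB_e(n)\big)\,c\big(e+t(s)-t(s')\big).
\]
This is bounded, and by Lemma \ref{lem:w} it tends in probability to $v\sum_{s,s'}\lambda_s\lambda_{s'}\rho^{\abs{s-s'}}$. Hence the first $r$ moments of every linear form in $Z^{(q)}$ tend to those of the same form in $G$. By polarization the same holds for all mixed moments of order at most $r$.

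The second moments are bounded, so the laws of the $Z^{(q)}$ on $\mathbb{R}^\Omega$ are tight. Let $Z$ be the limit in law along any subsequence. It is symmetric, and if $\deg F\leq r/2$, then
\[
\E\,F(Z)^2\leq\liminf\E\,F(Z^{(q)})^2=\E\,F(G)^2.
\]
By Theorem \ref{thmrigid}, $Z$ has the law of $G$. Since $Z_0^{(q)}=u_n$, Theorem \ref{mainthm} follows.

\section{The case of almost all characters}

Here we replace \eqref{weil} by the orthogonality of characters. Put
\[
U_b=\sum_hb(h)\chi(n+h),
\]
and let $\E_{\chi,n}$ be the mean over $n\in\F_q$ and the $q-2$ nontrivial characters.

\begin{lemma}\label{lem:avg}
Let $b$ be real, with $\norm{b}_2=O(1)$, $\norm{b}_\infty=o(1)$ and $\norm{b}_1^2=o(q)$. Then
\[
\E_{\chi,n}\abs{U_b}^2=\norm{b}_2^2+o(1),\qquad\E_{\chi,n}\abs{U_b}^4=2\norm{b}_2^4+o(1).
\]
\end{lemma}

\begin{proof}
For each nontrivial $\chi$ we have $\E_n\abs{U_b}^2=\norm{b}_2^2-q^{-1}(\sum_hb(h))^2$. In the fourth moment, the coefficient of $b(h_1)b(h_2)b(h_3)b(h_4)$ is
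\[
\frac{(q-1)M-(q-\nu)}{q(q-2)}.
\]
Here $\nu$ is the number of distinct $h_j$, and $M$ is the number of $n$ with
\[
(n+h_1)(n+h_2)=(n+h_3)(n+h_4)\neq0.
\]
If the multisets $\{h_1,h_2\}$ and $\{h_3,h_4\}$ are equal, the coefficient is $1+O(1/q)$, and these terms give $2\norm{b}_2^4+o(1)$. If they are disjoint and have different sums, then $M=1$. The coefficient is then $O(q^{-2})$, and the total is $O(\norm{b}_1^4q^{-2})=o(1)$.

In the remaining cases $M=0$ and the coefficient is $O(1/q)$. These tuples have an element common to the two pairs, or satisfy $h_1+h_2=h_3+h_4$. By Young's inequality their total weight is $O(\norm{b}_1^2\norm{b}_2^2)=o(q)$.
\end{proof}

Fix $\delta>0$, and let $\mathcal{X}$ be any set of at least $\delta q$ nontrivial characters. Define $Z^{(q)}$ by \eqref{def:Z}, but now with $K=\chi$ chosen uniformly from $\mathcal{X}$, independently of $n$ and the $t_i$. The family is again symmetric.

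Let $\deg F\leq2$. The value of $F$ at this family is a trigonometric polynomial in $\theta$ of degree at most $2$. Its square at the given $\theta$ is thus at most $5$ times its mean square over all angles. Hence
\[
\E\,F(Z^{(q)})^2\leq5\delta^{-1}\,\E\,F(\widetilde Z^{(q)})^2,
\]
where $\widetilde Z^{(q)}$ is formed with a uniformly random angle and with $\chi$ uniform among all nontrivial characters.

Given the $t_i$, a linear form in $\widetilde Z^{(q)}$ is $\re(e^{-i\theta}U_b)$, with $b$ as in \eqref{def:b}. By Lemma \ref{lem:avg}, its first four moments are $0$, $\frac12\norm{b}_2^2$, $0$ and $\frac34\norm{b}_2^4$, up to $o(1)$. By Lemma \ref{lem:w}, $\norm{b}_2^2$ tends in probability to $\sum_{s,s'}\lambda_s\lambda_{s'}\rho^{\abs{s-s'}}$. As in Section \ref{secmain}, every limit of $Z^{(q)}$ therefore satisfies \eqref{dom} with $v=\frac12$ and $C=5/\delta$. Since $\theta$ is arbitrary, Theorem \ref{thmrigid} shows that the distribution of $S_n$ over $(\chi,n)\in\mathcal{X}\times\F_q$ tends to the standard complex Gaussian distribution.

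Let $\phi:\mathbb{C}\to\mathbb{R}$ be bounded and continuous. Consider the characters for which $\E_n\phi(S_n)$ exceeds its Gaussian value by more than $\delta$. By what we have just proved, for large $q$ there are fewer than $\delta q$ of them. We apply this to $\pm\phi$, for $\phi$ in a countable family that determines weak convergence, and let $\delta$ tend to zero slowly. This proves Theorem \ref{thmalmostall}.

\section{Proofs of Corollaries \ref{maincor} and \ref{corint}}\label{seccor}

It remains to verify \eqref{type}. We may pass to subsequences in doing so, since the limiting distribution does not depend on $\rho$.

\subsection{Digits}

Let $\CA$ be as in Corollary \ref{maincor}(1), and put $k=\lfloor\frac12\log_bH\rfloor$. All but $O(\abs{\CD}^k)=o(\abs{\CA})$ elements of $\CA$ lie in blocks $[zb^k,(z+1)b^k)$ contained in $[1,H]$. So up to an error $o(1)$ in total variation, the last $k$ digits of a random $h\in\CA$ are independent and uniform in $\CD$.

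Let $\delta$ be a positive difference of two elements of $\CD$. Put $L=\lfloor\sqrt k\rfloor$ and $\tau_j=\delta b^{(j-1)L}$ for $1\leq j\leq L$. A carry passes only through digits $b-1$, and a borrow only through zeros. Outside an event of probability $O(2^{-L})$, adding or subtracting $\tau_j$ therefore affects only the $j$-th group of $L$ digits. Different groups are independent, so
\[
c(\tau_j)=\rho+o(1),\qquad c(\tau_i-\tau_j)=c(\tau_i)c(-\tau_j)+o(1)\qquad(i\neq j).
\]
Here $\rho$ is the probability that adding $\delta$ to a random $b$-adic integer with digits in $\CD$ gives another such integer.

Clearly $\rho\geq1/\abs{\CD}$. Adding $\delta$ to the largest digit either leaves $\CD$ or produces a carry. A carry spoils some value of the next digit, since $\CD+1\neq\CD$ modulo $b$. Hence $\rho<1$. If $\abs{\CD}=b-1\geq7$, we take $\delta=1$ and get
\[
\rho\geq\frac{b-3}{b-1}\geq\frac57>\frac1{\sqrt2}.
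\]

The same argument applies to the Thue--Morse signs, with $b=2$ and $\delta=1$. The addition produces exactly $l$ carries with limiting probability $2^{-l-1}$, and it then changes $s_2$ by $1-l$. So the weight has type
\[
\rho=\sum_{l\geq0}2^{-l-1}(-1)^{1-l}=-\frac13.
\]

\subsection{Progressions}

In Corollary \ref{maincor}(2), put $k_i=\max(1,\lfloor H_i/4\rfloor)$ and $\tau_i=k_i\omega_i$. The distinctness hypothesis gives
\[
c(\tau_i)=1-k_i/H_i,\qquad c(\tau_i-\tau_j)=c(\tau_i)c(\tau_j)\qquad(i\neq j).
\]
The numbers $c(\tau_i)$ lie in $[\frac12,\frac67]$, and in $[\frac34,\frac67]$ if $H_i\geq4$. For large $l$, at least $\sqrt l$ of them lie in one interval of length $1/\sqrt l$. We keep these indices and pass to a subsequence along which the interval converges. This gives \eqref{type}, and Corollary \ref{maincor} now follows from Theorems \ref{mainthm} and \ref{thmalmostall}.

\subsection{Intervals}

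In Corollary \ref{corint} we may assume that $m$ is squarefree. Condition on the residue $z$ of $n$ modulo $m$. Then $n$ is still uniform modulo $p$, and the sum is that of $\chi(n+h)$ over
\[
\CA_z=\{1\leq h\leq H:(z+h,m)=1\},\qquad\abs{\CA_z}\sim H\varphi(m)/m.
\]
For $m'\mid m$ let $\beta(m')=\prod_{\ell\mid m'}(\ell-2)/(\ell-1)$, the product being over primes. Since $\varphi(m)/m\to0$, we can group the prime factors $\ell\geq11$ of $m$ greedily into pairwise coprime divisors $m_1,\ldots,m_d$, with $d\to\infty$ and $\frac34\leq\beta(m_i)\leq\frac56$. Put $\tau_i=m/m_i$. Counting in complete periods modulo $m$ gives
\[
c(\tau_i)=\beta(m_i)+O(m/H),\qquad c(\tau_i-\tau_j)=\beta(m_i)\beta(m_j)+O(m/H)
\]
for $i\neq j$. As before, along a subsequence the weight is of type $\rho$ with $\rho\geq\frac34$. Its size is $o(p)$, and it is $o(p^{1/4})$ if $H=O(p^{1/4})$.

These facts hold for every choice of $z=z(p)$. So the conclusion of Theorem \ref{mainthm} holds uniformly in $z$. Likewise, by Theorem \ref{thmalmostall}, the mean over $\chi$ of the bounded Lipschitz distance to the Gaussian distribution tends to zero uniformly in $z$. Averaging over $z$ completes the proof of Corollary \ref{corint}.

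\begin{thebibliography}{99}

\bibitem{BlBr10}
V.~Blomer and J.~Br\"udern, \emph{The number of integer points on Vinogradov's quadric}, Monatsh. Math. \textbf{160} (2010), 243--256.

\bibitem{BrPr09}
R.~C. Bradley and A.~R. Pruss, \emph{A strictly stationary, $N$-tuplewise independent counterexample to the central limit theorem}, Stochastic Process. Appl. \textbf{119} (2009), 3300--3318.

\bibitem{Bry95}
W.~Bryc, \emph{The normal distribution: characterizations with applications}, Lecture Notes in Statistics, vol. 100, Springer, 1995.

\bibitem{DaEr52}
H.~Davenport and P.~Erd\H{o}s, \emph{The distribution of quadratic and higher residues}, Publ. Math. Debrecen \textbf{2} (1952), 252--265.

\bibitem{FoSt68}
C.~Foia\c{s} and \c{S}.~Str\u{a}til\u{a}, \emph{Ensembles de Kronecker dans la th\'eorie ergodique}, C. R. Acad. Sci. Paris S\'er. A \textbf{267} (1968), 166--168.

\bibitem{Har22}
A.~J. Harper, \emph{A note on character sums over short moving intervals}, arXiv:2203.09448.

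\bibitem{Jan97}
S.~Janson, \emph{Gaussian Hilbert spaces}, Cambridge Tracts in Mathematics, vol. 129, Cambridge University Press, 1997.

\bibitem{Kat89}
N.~M. Katz, \emph{An estimate for character sums}, J. Amer. Math. Soc. \textbf{2} (1989), 197--200.

\bibitem{Lam13}
Y.~Lamzouri, \emph{The distribution of short character sums}, Math. Proc. Cambridge Philos. Soc. \textbf{155} (2013), 207--218.

\bibitem{MaZa11}
K.-H. Mak and A.~Zaharescu, \emph{The distribution of values of short hybrid exponential sums on curves over finite fields}, Math. Res. Lett. \textbf{18} (2011), 155--174.

\bibitem{Mec09}
E.~Meckes, \emph{On the approximate normality of eigenfunctions of the Laplacian}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5377--5399.

\bibitem{Per69}
G.~I. Perel'muter, \emph{Estimation of a sum along an algebraic curve}, Mat. Zametki \textbf{5} (1969), 373--380.

\bibitem{PG17}
C.~Perret-Gentil, \emph{Gaussian distribution of short sums of trace functions over finite fields}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 385--422.

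\end{thebibliography}

\end{document}
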